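# A short proof of the Ge–Qian macroscopic limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Ge and Qian's formalism of chemical thermodynamics gives the large-volume limits of entropy production, free energy, free-energy dissipation and housekeeping heat. Their argument uses a sample-path large deviation principle and sharp asymptotics of the time-$t$ law. We give a complete proof that uses neither. It rests on two elementary lemmas, one proved with the variance of a Poisson variable and the other by integrating the master equation over a short interval. We also show that the original statement needs two qualifications, concerning time zero and the tails of the sums.

## 1. Introduction

Ge and Qian [1, Theorem 8] consider a stochastic reaction network in volume $V$, with general rate laws and without detailed balance. Their theorem says that four mesoscopic thermodynamic quantities, divided by $V$, converge to explicit functions of the deterministic concentration $x(t)$. It yields their balance law for the macroscopic free energy.

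The hypotheses describe the rates and the stationary law. The difficulty is that entropy production and dissipation also contain the term
$$\log\frac{p_t(n)}{p_t(n+\nu)},$$
where $p_t$ is the law at time $t$ and $\nu$ is a reaction vector. One must show that its contribution vanishes.

**Previous proofs.** The argument in [1] (see also [2]) treats this term using:

1. the sample-path large deviation principle of Shwartz and Weiss [3];
2. the contraction principle, which gives a rate function $\varphi_t$ for $p_t$;
3. differentiability of $\varphi_t$ near $x(t)$;
4. prefactor asymptotics for $p_t$, so that the proof of [1, Lemma 5] can be repeated for it.

Items 3 and 4 are neither assumed in the statement nor proved. Item 4 does not follow from a large deviation principle: doubling the weights of alternate lattice points changes neighbouring ratios but not the rate function.

Later derivations for general jump processes also use a large-deviation form of $p_t$ [4, 5]. For mass-action networks, Gao and Liu [6] pass to the limit in the dissipation relation within a WKB and Hamilton–Jacobi framework. Maas and Mielke [7] treat mass action with detailed balance by evolutionary Γ-convergence. I know of no earlier proof for general rate laws that avoids large-deviation asymptotics of $p_t$.

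**What is new.** We replace all four items by Lemmas 1 and 2 below. The theorem then follows from uniform integrability. The whole proof is Section 3. Besides elementary probability, it uses only the master equation and the Poisson representation of the chain [8]. No result of [1] is used.

Lemma 1 is a soft version of a familiar smoothing estimate; quantitative versions for equilibrium laws appear in [9, 10]. Lemma 2 is a pointwise inequality between neighbouring probabilities that I have not seen elsewhere. Its proof adapts the classical Landau–Glaeser argument for bounding the derivative of a nonnegative function.

**Scope.** The estimates in [1] are made on a small ball around $x(t)$, and the rest of each sum is discarded. We prove the limits on that ball with no further hypothesis. We prove them for the full sums under a moment condition, which holds automatically in the setting of the large deviation theorem that [1] invokes. Section 5 shows that the statement is false without some control of the tails, and that two of its limits can fail at $t=0$.

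## 2. Statement

Index the reactions by $j\in\{\pm1,\dots,\pm M\}$, with vectors $\nu_j\in\mathbb Z^N$ and $\nu_{-j}=-\nu_j$. For $V\ge1$, let $X_V(\cdot)$ be a non-explosive Markov chain that jumps from $n$ to $n+\nu_j$ at rate
$$r_j(n;V)=V a_j(n).$$
Let $E_V\subset\mathbb Z^N$ be its set of reachable states, $p_t$ its law at time $t$, and $\pi$ a stationary law on $E_V$. We suppress the dependence on $V$ and set $a_j$, $p_t$ and $\pi$ to zero off $E_V$.

As usual, $\pi>0$ on $E_V$, and $a_j(n)>0$ exactly when $a_{-j}(n+\nu_j)>0$. Otherwise the free energy or the entropy production is infinite.

Fix $t>0$ and write $p=p_t$ and $X=X_V(t)$. Where $a_j(n)>0$, put
$$\alpha_j(n)=\log\frac{a_j(n)}{a_{-j}(n+\nu_j)},\qquad \beta_j(n)=\log\frac{\pi(n)}{\pi(n+\nu_j)},\qquad \eta_j(n)=\log\frac{p(n)}{p(n+\nu_j)}.$$
Set all three to zero elsewhere. For $\ell=1,\dots,M$, the net flux is
$$J_\ell(n)=p(n)a_\ell(n)-p(n+\nu_\ell)a_{-\ell}(n+\nu_\ell).$$
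The four quantities of [1] are
$$\begin{aligned}
e_p&=V\sum_{\ell,n}J_\ell\,(\alpha_\ell+\eta_\ell), &\qquad f_d&=V\sum_{\ell,n}J_\ell\,(\eta_\ell-\beta_\ell),\\
F&=\sum_n p\log\frac p\pi, & Q_{hk}&=V\sum_{\ell,n}J_\ell\,(\alpha_\ell+\beta_\ell).
\end{aligned}\tag{1}$$

The phrase "as $n/V\to x$" means along every sequence with $V\to\infty$, $n\in E_V$ and $n/V\to x$. Our hypotheses are as follows.

**(H1) Law of large numbers.** We have $\sup_{s\le t}|X_V(s)/V-x(s)|\to0$ in probability, where $x(\cdot)$ solves $\dot x=\sum_j\nu_jR_j(x)$. Write $x=x(t)$.

**(H2) Rates.** As $n/V\to x$, we have $a_j(n)\to R_j:=R_j(x)>0$.

**(H3) Stationary law.** Uniformly over $n\in E_V$ with $n/V$ in a neighbourhood of $x$,
$$\pi(n)=c_V\big(\kappa(n/V)+o(1)\big)e^{-V\varphi(n/V)}.$$
Here $\kappa$ is positive and continuous, $\varphi$ is $C^1$, and $\log c_V=o(V)$.

Section 4 derives these from the hypotheses of [1]. With $\theta_j=\nu_j\cdot\nabla\varphi(x)$, the macroscopic quantities are
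$$\sigma=\sum_\ell(R_\ell-R_{-\ell})\log\frac{R_\ell}{R_{-\ell}},\qquad f=-\sum_\ell(R_\ell-R_{-\ell})\theta_\ell,$$
$$q=\sum_\ell(R_\ell-R_{-\ell})\Big(\log\frac{R_\ell}{R_{-\ell}}+\theta_\ell\Big).$$

Let $\mathcal N(n)$ be the set consisting of $n$ and the points $n+\nu_j$. Put
$$\lambda=\sum_j a_j,\qquad \Lambda(n)=1+\max_{m\in\mathcal N(n)}\lambda(m),\qquad G=\Lambda+\frac{|\log\pi|}{V}+\sum_j a_j\big(|\alpha_j|+|\beta_j|\big).$$
The function $G$ involves only the rates and $\pi$. It does not contain the difficult term $\eta$.

**Theorem.** *Assume (H1)–(H3), and consider the limits*
$$\text{(a) }\frac{e_p}V\to\sigma,\qquad \text{(b) }\frac{f_d}V\to f,\qquad \text{(c) }\frac FV\to\varphi(x),\qquad \text{(d) }\frac{Q_{hk}}V\to q.$$

*(i) For every sufficiently small ball $B$ centred at $x$, (a)–(d) hold with the sums in (1) restricted to $n/V\in B$. Hence each limit holds for the full sum if and only if the rest of that sum is $o(V)$.*

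*(ii) The limits (a)–(d) hold for the full sums if*
$$\limsup_{V\to\infty}\mathbb E\,G(X)^\gamma<\infty\quad\text{for some }\gamma>1.\tag{T}$$

*(iii) The numbers $\sigma,f,q$ are nonnegative, and*
$$\frac{d}{dt}\varphi(x(t))=-f=q-\sigma.$$

## 3. Proof

**Lemma 1.** *Under (H1) and (H2), $\sum_n|p(n+\nu_j)-p(n)|\to0$ for every $j$.*

*Proof.* Fix $s>0$, take $V>s/t$, and restart the chain at $U=X_V(t-s/V)$. The Poisson representation gives
$$X=U+\sum_k\nu_kY_k(\tau_k),\qquad \tau_k=\int_0^s a_k\big(X_V(t-u/V)\big)\,du,$$
where the $Y_k$ are unit Poisson processes, independent of each other and of $U$.

By (H1) and (H2), $\tau_k\to sR_k$ in probability. For every $\delta>0$,
$$\mathbb P\big(Y_k(\tau_k)\ne Y_k(sR_k)\big)\le\mathbb P(|\tau_k-sR_k|>\delta)+2\delta.$$
So $X$ equals $X'=U+\sum_k\nu_kY_k(sR_k)$ with probability tending to one.

Adding $\nu_j$ to $X'$ amounts to adding $1$ to $K=Y_j(sR_j)$. This is a Poisson variable of mean $\mu=sR_j$, independent of the other summands. Since $\mathbb P(K+1=i)=(i/\mu)\mathbb P(K=i)$, the $\ell^1$ distance between the laws of $K$ and $K+1$ is $\mathbb E|K/\mu-1|\le\mu^{-1/2}$. Therefore
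$$\sum_n|p(n+\nu_j)-p(n)|\le4\,\mathbb P(X\ne X')+(sR_j)^{-1/2}.$$
Let $V\to\infty$ and then $s\to\infty$. ∎

The next lemma holds for arbitrary rates and any initial law. Write $\bar p(n)=\sum_{m\in\mathcal N(n)}p(m)$.

**Lemma 2.** *If $Vt\ge1$, then for all $n$ and $j$,*
$$a_j(n)\,p(n)^2\le2\Lambda(n)\,\bar p(n)\,p(n+\nu_j).$$

*Proof.* We may assume $p(n)>0$. Let $\Lambda=\Lambda(n)$ and $h_u(m)=e^{\Lambda u}p_{t+u/V}(m)$ for $-1\le u\le0$. The master equation reads
$$\partial_uh_u(m)=\big(\Lambda-\lambda(m)\big)h_u(m)+\sum_ka_k(m-\nu_k)\,h_u(m-\nu_k).$$
For $m\in\mathcal N(n)$ every term on the right is nonnegative, so $h_u(m)\le h_0(m)=p(m)$.

At $m=n$, the right side is a combination of the values of $h_u$ on $\mathcal N(n)$, with coefficients at most $\Lambda$. It is therefore at most $\Lambda\bar p(n)$, and
$$h_u(n)\ge p(n)-\Lambda\bar p(n)|u|.$$

At $m=n+\nu_j$, the right side is at least $a_j(n)h_u(n)$. Integrate over $[-\delta,0]$, where $\delta=p(n)/(\Lambda\bar p(n))\le1$:
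$$p(n+\nu_j)\ge a_j(n)\int_{-\delta}^0\big(p(n)-\Lambda\bar p(n)|u|\big)\,du=\frac{a_j(n)p(n)^2}{2\Lambda\bar p(n)}.\qquad∎$$

**Proof of the theorem.** Consider the random variables
$$a_j\alpha_j,\qquad a_j\beta_j,\qquad a_j\eta_j,\qquad V^{-1}\log\pi,\qquad V^{-1}\log p,\tag{2}$$
all evaluated at $X$.

*Step 1: convergence in probability.* By (H2), (H3) and the mean value theorem, as $n/V\to x$,
$$\alpha_j(n)\to\log\frac{R_j}{R_{-j}},\qquad\beta_j(n)\to\theta_j,\qquad V^{-1}\log\pi(n)\to-\varphi(x).\tag{3}$$
By (H1), these limits and $a_j\to R_j$ hold in probability at $n=X$.

Lemma 1 gives $\mathbb E\,|p(X+\nu_j)/p(X)-1|\to0$, so $\eta_j(X)\to0$ in probability. Also $V^{-1}\log p(X)\to0$ in probability, because counting lattice points gives, for every $\delta>0$,
$$\mathbb P\big(|X/V-x|\le1,\ p(X)\le e^{-\delta V}\big)=O(V^Ne^{-\delta V}).$$

*Step 2: domination.* Let
$$W=\frac{\bar p(X)+\pi(X)}{p(X)},\qquad\text{so that}\quad W\ge1,\quad\mathbb EW\le2M+2.$$
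Take $V\ge1/t$. If $a_j(X)>0$, the definition of $W$ and Lemma 2 give $1/W\le e^{\eta_j}\le2\Lambda W/a_j$ at $X$. Since $a_j\le\Lambda$ and $\log z\le z$,
$$a_j|\eta_j|\le a_j\log\frac{2\Lambda}{a_j}+a_j\log W\le\Lambda\,(2+\log W).$$
Moreover $0\le-\log p(X)\le|\log\pi(X)|+\log W$. So every variable in (2) is bounded in absolute value by
$$G(X)\,(2+\log W).\tag{4}$$

For (i), note that by (H2) and (3), $G$ has a finite limit as $n/V\to x$. So there is a ball $B'$ centred at $x$ such that $G(n)$ is uniformly bounded for $n/V\in B'$ and large $V$. Let $B$ be any smaller concentric ball. For (ii), take $B=B'=\mathbb R^N$.

In both cases $G(X)\mathbf 1_{\{X/V\in B'\}}$ is bounded in $L^\gamma$ for some $\gamma>1$ and large $V$. Every moment of $\log W$ is bounded, since $\mathbb EW$ is. By Hölder's inequality, (4) times this indicator is bounded in $L^{\gamma'}$ for $1<\gamma'<\gamma$. The variables (2), times this indicator, are thus uniformly integrable. By Step 1 they converge in $L^1$.

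*Step 3: summation.* Let $g$ be one of $\alpha,\beta,\eta$. Since $g_{-\ell}(n+\nu_\ell)=-g_\ell(n)$,
$$\sum_{n\in VB}J_\ell(n)g_\ell(n)=\mathbb E\big[(a_\ell g_\ell)(X);\,X\in VB\big]+\mathbb E\big[(a_{-\ell}g_{-\ell})(X);\,X-\nu_\ell\in VB\big].$$
Both events have probability tending to one, and lie in $\{X/V\in B'\}$ for large $V$. So the sum tends to $R_\ell-R_{-\ell}$ times $\log(R_\ell/R_{-\ell})$, $\theta_\ell$ or $0$, respectively. Substituting in (1) gives (a), (b) and (d). Likewise
$$\mathbb E\big[V^{-1}\log p(X)-V^{-1}\log\pi(X);\,X\in VB\big]\to\varphi(x),$$
which is (c). This proves (i) and (ii).

*Step 4: the balance law.* The identity in (iii) is the chain rule, and $\sigma\ge0$ term by term. The other two signs follow by the convexity argument of [1], which we include. Divide the stationarity equation
$$\sum_ja_j(n-\nu_j)\pi(n-\nu_j)=\lambda(n)\pi(n)\tag{5}$$
by $\pi(n)$ and let $n/V\to x$. This gives the Hamilton–Jacobi equation $\sum_jR_je^{\theta_j}=\sum_jR_j$. With $w_j=\log(R_j/R_{-j})+\theta_j$, it can also be written $\sum_jR_je^{-w_j}=\sum_jR_j$. Hence
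$$f=\sum_jR_j\big(e^{\theta_j}-1-\theta_j\big)\ge0,\qquad q=\sum_jR_j\big(e^{-w_j}-1+w_j\big)\ge0.\qquad∎$$

## 4. Comparison with the original hypotheses

### 4.1 Hypotheses (H1)–(H3)

Ge and Qian assume (H1) with almost sure convergence. They assume that $r_j(Vy;V)/V\to R_j(y)$ locally uniformly. Their proof takes the $R_j$ to be locally Lipschitz, and their formulas for $\sigma$ and $q$ require $R_j(x)>0$. This gives (H2).

Write $\pi_V(D)=\sum_{n/V\in D}\pi(n)$. They also assume that, as $V\to\infty$ and $\varepsilon\to0$,
$$\frac{\pi_V(B_\varepsilon(y))\,\exp\big(V\inf_{B_\varepsilon(y)}\varphi\big)}{f^\varepsilon(V)}\to K(y)>0\tag{6}$$
locally uniformly in $y$. Here $f^\varepsilon(V)$ is a positive normalisation, and $K$ and $\varphi$ are $C^2$. A very small ball can miss the lattice, so some restriction on the balls in (6) must be understood. We use only $y=n/V$ and $\varepsilon=1/(2V)$, the radius used in [1].

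Such a ball has mass $\pi(n)$. Locally uniformly,
$$V\Big(\varphi(y)-\inf_{B_{1/(2V)}(y)}\varphi\Big)\to\tfrac12\|\nabla\varphi(y)\|_*,$$
where $\|\cdot\|_*$ is dual to the norm defining the balls. So (6) gives the expansion in (H3), with $\kappa=Ke^{\|\nabla\varphi\|_*/2}$ and $c_V=f^{1/(2V)}(V)$.

Summing this expansion over the $O(V^N)$ lattice points of a small fixed ball $D$ gives
$$V^{-1}\log\pi_V(D)=V^{-1}\log c_V-\inf_D\varphi+o(1).$$
Their stationary large deviation hypothesis says that the left side tends to $-\inf_D\varphi$. Thus $\log c_V=o(V)$, and (H3) holds.

We do not need their two remaining hypotheses, which are concentration of $\pi$ at one fixed point and the Hamilton–Jacobi equation.

### 4.2 Condition (T)

As in [1], let the chain start from a deterministic state $n_0$. Then $|n_0|+|\log\pi(n_0)|=O(V)$, by (H1) and by (H3) at the point $x(0)$. The upper bound on the rates below is the growth condition of [1, Theorem 1].

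**Proposition.** *Assume (H1)–(H3) and such an initial state. Suppose that the nonzero rates satisfy*
$$e^{-L_V}\le a_j(n)\le C(1+|n|/V),\qquad L_V\ge1.$$
*Suppose also that $L_V^4\,\mathbb P(|X/V-x|>\varepsilon)=O(1)$ for every $\varepsilon>0$. Then (T) holds with $\gamma=2$.*

*Proof.* Constants $C$ may change from line to line but do not depend on $V$. Let $Z$ be the number of jumps up to time $t$, and put $\xi=1+Z/V$. At every visited state and its neighbours, $\lambda\le C\xi$.

By (5), $\pi(n)a_j(n)\le\pi(n+\nu_j)\lambda(n+\nu_j)$, and similarly for the reverse jump. So at every visited state,
$$|\alpha_j|,\ |\beta_j|\le L_V+\log(C\xi)\le CL_V\xi.$$
Summing $\beta$ along the path gives $|\log\pi(X)|\le CV+CL_V\xi Z$. Hence $G(X)\le CL_V\xi^2$.

After $k$ jumps, the total jump rate is at most $C(V+k)$. So $Z$ is stochastically dominated by the size at time $t$ of a Yule process with $\lceil V\rceil$ founders. That size is a sum of $\lceil V\rceil$ independent geometric variables with a fixed parameter. Thus $\mathbb E\xi^8=O(1)$ and $\mathbb EG(X)^4=O(L_V^4)$.

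With the ball $B'$ of Step 2, Cauchy–Schwarz gives
$$\mathbb EG(X)^2\le C+\big(\mathbb EG(X)^4\;\mathbb P(X/V\notin B')\big)^{1/2}=O(1).\qquad∎$$

If $L_V$ is bounded, the probability condition is automatic. This includes $r_j(n;V)=VR_j(n/V)$ with $\log R_j$ bounded, the setting of the large deviation theorem from [3] on which [1] relies. In that setting, (a)–(d) therefore hold for the full sums with no additional assumption.

More generally, the time-$t$ large deviation principle used in [1] makes $\mathbb P(|X/V-x|>\varepsilon)$ exponentially small in $V$. Whenever it is available, any $L_V=e^{o(V)}$ is allowed.

## 5. The two qualifications are necessary

**Tails.** Take one species and two reactions, with $\nu_1=\nu_2=1$ and
$$r_1=r_2=V,\qquad r_{-1}(n)=r_{-2}(n)=n.$$
At the single state $m=\lceil V^2\rceil$, change the death rates to $r_{-1}(m)=\delta_V$ and $r_{-2}(m)=2m-\delta_V$, where $0<\delta_V<1$. Start the chain at $\lfloor V\rfloor$.

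The total rates are unchanged. So the chain is the usual immigration–death process, and $\pi$ is Poisson with mean $V$. The law of large numbers holds with $x(t)\equiv1$. The rates converge locally uniformly because $m/V\to\infty$. Stirling's formula gives (H3) at every positive point, with $\varphi(y)=y\log y-y+1$. Stationary concentration, the stationary large deviation principle and the Hamilton–Jacobi equation hold as well. Here $\sigma=0$.

However, every term of $e_p$ is nonnegative, and one of them is
$$\big(Vp(m-1)-\delta_Vp(m)\big)\log\frac{Vp(m-1)}{\delta_Vp(m)}.$$
Since $p$ is positive and does not depend on $\delta_V$, this term tends to infinity as $\delta_V\downarrow0$ with $V$ fixed. Choosing $\delta_V$ small enough makes $e_p\ge V^2$, so (a) fails for the full sum.

**Time zero.** For a deterministic initial state $n_0$, we have $p_0(n_0+\nu_j)=0$ whenever $\nu_j\neq0$. So $e_p=f_d=+\infty$ at $t=0$, and (a) and (b) fail.

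Our proof uses $t>0$ only to control $\eta$. The assertions about (c) and (d) therefore hold at $t=0$ too. Those about (a) and (b) hold at $t=0$ if the initial law has the property that the proof in [1] takes for granted, namely $\eta_j(n)\to0$ as $n/V\to x(0)$. In that case add $\sum_ja_j|\eta_j|$ to $G$, and Steps 1–3 apply without either lemma.

## References

1. H. Ge and H. Qian, *Mathematical formalism of nonequilibrium thermodynamics for nonlinear chemical reaction systems with general rate law*, J. Stat. Phys. 166 (2017); arXiv:1604.07115.
2. H. Ge and H. Qian, *Mesoscopic kinetic basis of macroscopic chemical thermodynamics: a mathematical theory*, Phys. Rev. E 94 (2016), 052150.
3. A. Shwartz and A. Weiss, *Large Deviations for Performance Analysis*, Chapman & Hall, 1995.
4. J. N. Freitas and M. Esposito, *Emergent second law for non-equilibrium steady states*, arXiv:2109.04906.
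5. G. Falasco and M. Esposito, *Macroscopic stochastic thermodynamics*, arXiv:2307.12406.
6. Y. Gao and J.-G. Liu, *Revisit of macroscopic dynamics for some non-equilibrium chemical reactions from a Hamiltonian viewpoint*, J. Stat. Phys. 189 (2022), 22.
7. J. Maas and A. Mielke, *Modeling of chemical reaction systems with detailed balance using gradient structures*, arXiv:2004.02831.
8. D. F. Anderson and T. G. Kurtz, *Stochastic Analysis of Biochemical Systems*, Springer, 2015.
9. S. N. Socoll and A. D. Barbour, *Translated Poisson approximation to equilibrium distributions of Markov population processes*, arXiv:0902.0884.
10. A. D. Barbour, M. J. Luczak and A. Xia, *Multivariate approximation in total variation, I: Equilibrium distributions of Markov jump processes*, Ann. Probab. 46 (2018), 1351–1404.
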